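\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\def\bg{{\mathbf g}}
\def\cF{{\mathcal F}}
\def\cW{{\mathcal W}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Eigenvalue monotonicity under Ricci flow from the heat operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of J.-F. Li's monotonicity formula for the lowest
eigenvalue of $-\Delta+\frac R2$ under the Ricci flow. The proof applies
the heat operator to the logarithmic form of the eigenvalue equation. This
yields the formula pointwise, up to one divergence term, and replaces the
integral identities of the earlier proofs. The same computation gives the
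monotonicity formula for Li's functionals $\cW_{ek}$.
\end{abstract}

\section{Introduction}

Consider a Ricci flow $\partial_t\bg_{ij}=-2R_{ij}$ on a closed manifold
$M^n$. Perelman \cite{P} discovered that the energy
\[
\cF(\bg,f)=\int_M(R+|\nabla f|^2)e^{-f}d\mu
\]
is nondecreasing when $e^{-f}$ solves the conjugate heat equation, and he
deduced that the lowest eigenvalue of $-4\Delta+R$ is nondecreasing too.
Cao \cite{C1} computed the derivative of an eigenvalue of
$-\Delta+\frac R2$, and found it to be nonnegative if the curvature
operator is nonnegative. For a positive eigenfunction, Li \cite{L} rewrote
this derivative as a sum of squares, so that no curvature hypothesis is
needed. In section \ref{eigen} we give a simpler proof of his theorem.

\begin{theo}[{\cite[Theorem 1.1]{L}}]\label{thm1}
Suppose that $\bg(t)$, $t\in[0,T)$, is a Ricci flow on a closed manifold
$M^n$, and that $f(t)>0$ is a $C^1$-family of smooth functions with
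\begin{equation}\label{eig}
\lambda(t)f=-\Delta f+\tfrac12Rf,\qquad \int_Mf^2d\mu=1,
\end{equation}
where $\lambda$ depends only on $t$. Write $f^2=e^{-\varphi}$. Then
\begin{align}
2\lambda'(t)&=4\int_MRc(\nabla f,\nabla f)\,d\mu+2\int_M|Rc|^2f^2d\mu
\label{first}\\
&=\int_M|Rc+\nabla^2\varphi|^2e^{-\varphi}d\mu
+\int_M|Rc|^2e^{-\varphi}d\mu\ \ge\ 0.\label{second}
\end{align}
\end{theo}

Li starts from Cao's formula \eqref{first} and transforms it into
\eqref{second} by repeated integration by parts. Cao \cite{C2} shortened
this argument and extended it to $-\Delta+cR$, $c\ge\frac14$. Guo,
Philipowski and Thalmaier \cite[\S7]{GPT} extended it to more general
flows. These proofs all have the same plan: compute the first variation of
$\lambda$, establish an integral identity for $|\nabla^2\varphi|^2$ and
another for $\<Rc,\nabla^2\varphi\>$, and recombine the three.

We need none of these steps for \eqref{second}. Equation \eqref{eig} says
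that $4\lambda=2\Delta\varphi-|\nabla\varphi|^2+2R$. Since $\lambda$ is
constant in space, $\lambda'=(\partial_t-\Delta)\lambda$, so we may
differentiate with the heat operator instead of $\partial_t$. The three
terms on the right then produce $\<Rc,\nabla^2\varphi\>$,
$|\nabla^2\varphi|^2$ and $|Rc|^2$, with exactly the coefficients of the
squares in \eqref{second}. Applying the heat operator to \eqref{eig}
itself gives \eqref{first}.

In section \ref{expand} we treat the other main theorem of \cite{L}. It
concerns the functionals
\[
\cW_{ek}(\bg,\tau,f)=\tau^2\int_M
\Big[k\Big(R+\frac n{2\tau}\Big)+\Delta f\Big]e^{-f}d\mu .
\]

\begin{theo}[{\cite[Theorem 1.2]{L}}]\label{thm2}
Let $k\ge1$. Suppose that $\bg(t)$, $f(t)$ and $\tau(t)>0$ satisfy
\begin{equation}\label{system}
\partial_t\bg=-2Rc,\qquad \partial_tf=-\Delta f+|\nabla f|^2-R,\qquad
\tau'=1
\end{equation}
on a closed manifold $M^n$. Then
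\begin{equation}\label{W}
\frac d{dt}\cW_{ek}=2\tau^2\int_M\Big(
\Big|Rc+\nabla^2f+\frac{\bg}{2\tau}\Big|^2
+(k-1)\Big|Rc+\frac{\bg}{2\tau}\Big|^2\Big)e^{-f}d\mu .
\end{equation}
The derivative is positive except at times when the metric is an expanding
gradient Ricci soliton (if $k=1$) or is Einstein (if $k>1$).
\end{theo}

\begin{rema}
The local computation we use, Lemma \ref{key}, is not new, although we
prove it in full. For a weight coming from the conjugate heat equation it
goes back to Perelman \cite[\S9]{P}, and our proof of Theorem \ref{thm2}
follows his method. For a weight solving the heat equation it appears in
Streets \cite{S}, who traces it to \cite[Lemma 6.88]{CC}. Wang
\cite[Appendix A]{W} makes the computation for a general time-dependent
weight and then specializes to those two equations. Our contribution is to
take the weight from the eigenfunction itself, which is not required to
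solve any parabolic equation. We have not seen Theorem \ref{thm1} proved in
this way.
\end{rema}

All operators and norms are those of $\bg(t)$. A $C^1$-family of smooth
functions is a $C^1$ map from $[0,T)$ to $C^\infty(M)$; Remark \ref{reg}
shows that much less is enough. We write
\[
\Box=\partial_t-\Delta,\qquad
\Delta_hv=\Delta v-\<\nabla h,\nabla v\>=e^h\operatorname{div}(e^{-h}\nabla v).
\]
By the divergence theorem, for all smooth $h$ and $v$,
\begin{equation}\label{div}
\int_M(\Delta_hv)\,e^{-h}d\mu=0 .
\end{equation}

\section{Eigenvalues of $(-\Delta+\frac R2)$ and the heat operator}
\label{eigen}

Let $h$ be any $C^1$-family of smooth functions. We recall three standard
identities along the Ricci flow:
\begin{align}
\Box R&=2|Rc|^2,\label{a}\\
\Box\Delta h&=\Delta\Box h+2\<Rc,\nabla^2h\>,\label{b}\\
\Box|\nabla h|^2&=2\<\nabla h,\nabla\Box h\>-2|\nabla^2h|^2.\label{c}
\end{align}
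The first is Hamilton's evolution equation \cite{H}. The second follows by
differentiating
$\Delta h=\bg^{ij}(\partial_i\partial_jh-\Gamma_{ij}^l\partial_lh)$,
because $\partial_t\bg^{ij}=2R^{ij}$ and, by the contracted Bianchi
identity,
$\bg^{ij}\partial_t\Gamma^l_{ij}=\nabla^lR-2\nabla_iR^{il}=0$. The third is
the difference of
\[
\partial_t|\nabla h|^2=2\<\nabla h,\nabla\partial_th\>+2Rc(\nabla h,\nabla h)
\]
and Bochner's formula
\[
\Delta|\nabla h|^2=2\<\nabla h,\nabla\Delta h\>+2Rc(\nabla h,\nabla h)
+2|\nabla^2h|^2.
\]

\begin{lemm}\label{key}
For $k\in\mathbb R$, put $P_k(h)=2\Delta h-|\nabla h|^2+kR$. Then
\begin{equation}\label{keyeq}
\Box P_k(h)=2|Rc+\nabla^2h|^2+2(k-1)|Rc|^2+2\Delta_h(\Box h).
\end{equation}
\end{lemm}

\begin{proof}
Take $k$ times \eqref{a}, add twice \eqref{b}, and subtract \eqref{c}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Substituting $f=e^{-\varphi/2}$ turns \eqref{eig} into
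$4\lambda=P_2(\varphi)$. Apply $\Box$ to both sides. As
$\Box\lambda=\lambda'$, Lemma \ref{key} gives
\begin{equation}\label{point}
2\lambda'=|Rc+\nabla^2\varphi|^2+|Rc|^2+\Delta_\varphi(\Box\varphi)
\end{equation}
at every point of $M$. Integrate against the probability measure
$e^{-\varphi}d\mu$. The last term drops out by \eqref{div}, and this proves
\eqref{second}.

For \eqref{first}, put $H=-\Delta+\frac R2$ and apply $\Box$ to
$\lambda f=Hf$. By \eqref{a}, \eqref{b} and the contracted Bianchi
identity,
\begin{equation}\label{linear}
\begin{aligned}
\lambda'f&=(H-\lambda)\Box f-2\<Rc,\nabla^2f\>-\<\nabla R,\nabla f\>+|Rc|^2f\\
&=(H-\lambda)\Box f-2\nabla^i(R_{ij}\nabla^jf)+|Rc|^2f .
\end{aligned}
\end{equation}
Multiply by $2f$ and integrate. The first term contributes nothing, since
$H$ is self-adjoint and $(H-\lambda)f=0$. Integrating the second term by
parts gives \eqref{first}.
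\end{proof}

\begin{rema}
The sign of $\lambda'$ can be read off without integrating at all. Evaluate
\eqref{point} at a point where $\Box\varphi(\cdot,t)$ is smallest. There
$\Delta_\varphi(\Box\varphi)\ge0$, so $\lambda'\ge0$.
\end{rema}

\begin{rema}
If $e^{-\varphi/2}$ is instead a $C^1$-family of normalized eigenfunctions
of $-4\Delta+kR$ with eigenvalue $\lambda_k$, then
$\lambda_k=P_k(\varphi)$. The first paragraph of the proof now gives Cao's
extension \cite{C2},
\[
\lambda_k'=2\int_M\big(|Rc+\nabla^2\varphi|^2+(k-1)|Rc|^2\big)e^{-\varphi}d\mu .
\]
\end{rema}

\begin{rema}\label{reg}
Theorem \ref{thm1} remains true if the smooth functions $f(t)>0$ are only
assumed to depend continuously on $t$ in $L^2$. Fix $t_0$, and keep
$f_0=f(t_0)$ and $\varphi_0=\varphi(t_0)$ fixed while the metric evolves.
The function
\[
p=\frac{Hf_0}{f_0}=\frac14P_2(\varphi_0)
\]
is smooth on $M\times[0,T)$, and $p(\cdot,t_0)\equiv\lambda(t_0)$. The
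self-adjointness of $H$ at time $t$ gives
\[
\big(\lambda(t)-\lambda(t_0)\big)\int_Mf(t)f_0\,d\mu_{\bg(t)}
=\int_M\big(p(t)-p(t_0)\big)f(t)f_0\,d\mu_{\bg(t)} .
\]
Divide by $t-t_0$ and let $t\to t_0$. It follows that $\lambda'(t_0)$
exists and equals $\int_M(\partial_tp)f_0^2\,d\mu=\int_M(\Box p)f_0^2\,d\mu$,
evaluated at $t_0$. Since $\nabla p=0$ at $t_0$, applying $\Box$ to
$4p=P_2(\varphi_0)$ and to $pf_0=Hf_0$ gives \eqref{point} and
\eqref{linear} at that time, with $\Box p,\varphi_0,f_0$ in place of
$\lambda',\varphi,f$. We then integrate as before.
\end{rema}

\section{The monotonicity formula over expanders}\label{expand}

In this section $f$ denotes the solution of \eqref{system}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $\partial_td\mu=-R\,d\mu$, the system \eqref{system} gives
$\partial_t(e^{-f}d\mu)=-(\Delta e^{-f})d\mu$. Hence, for every smooth
function $v$ of space and time,
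\begin{equation}\label{dual}
\frac d{dt}\int_Mv\,e^{-f}d\mu=\int_M(\Box v)\,e^{-f}d\mu .
\end{equation}
We have $P_k(f)=kR+\Delta f+\Delta_ff$, so \eqref{div} shows that
$\cW_{ek}=\int_Mv\,e^{-f}d\mu$ for $v=\tau^2P_k(f)+\frac{kn}2\tau$. By
Lemma \ref{key},
\begin{align*}
\Box v&=\tau^2\,\Box P_k(f)+2\tau P_k(f)+\tfrac{kn}2\\
&=\big[2\tau^2|Rc+\nabla^2f|^2+2\tau(R+\Delta f)+\tfrac n2\big]
+(k-1)\big[2\tau^2|Rc|^2+2\tau R+\tfrac n2\big]\\
&\qquad+2\Delta_f(\tau^2\Box f+\tau f).
\end{align*}
The two brackets are $2\tau^2|Rc+\nabla^2f+\frac{\bg}{2\tau}|^2$ and
$2\tau^2|Rc+\frac{\bg}{2\tau}|^2$. Thus \eqref{W} follows from
\eqref{dual} and \eqref{div}.

If the right side of \eqref{W} vanishes at some time, then
$Rc+\nabla^2f+\frac{\bg}{2\tau}=0$ at that time, which is the expanding
gradient soliton equation. If $k>1$, then also $Rc=-\frac{\bg}{2\tau}$, so
the metric is Einstein.
\end{proof}

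\begin{rema}
Taking $v=P_k(f)$ in \eqref{dual} gives
\[
\frac d{dt}\int_M(kR+|\nabla f|^2)e^{-f}d\mu
=2\int_M\big(|Rc+\nabla^2f|^2+(k-1)|Rc|^2\big)e^{-f}d\mu .
\]
This is Li's formula for his functionals $\cF_k$, and Perelman's formula
when $k=1$. Oliynyk, Suneeta and Woolgar \cite{OSW} had obtained it earlier
on asymptotically flat manifolds. Together with \eqref{W}, it supplies the
monotonicity used in the applications to steady and expanding breathers in
\cite{L}.
\end{rema}

\end{document}
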